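\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hS}{\widehat{\Sigma}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
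\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{Level spacing for kernel matrices and \\ contraction of conjugate gradient posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the eigenvalues of a kernel matrix at $n$ random points are simple and separated by an inverse power of $n$, whatever the multiplicities of the integral operator. For every kernel whose reproducing kernel Hilbert space embeds into $H^s$ with $s>d/2+1$, this holds down to a level below $1/n$. For Mat\'ern kernels of any smoothness, it holds for the whole spectrum. As a consequence, the conjugate gradient and Lanczos posteriors of Gaussian process regression attain the contraction rates of the exact posterior once the number of iterations exceeds the effective dimension by a logarithmic factor. No assumption on population eigengaps or eigenfunctions is needed. For Mat\'ern priors of smoothness $\nu$, order $n^{d/(2\nu+d)}$ iterations are necessary and sufficient for the minimax rate. Further examples are heat kernels and wavelet priors.
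\end{abstract}

\section{Introduction}

The spectrum of a kernel matrix determines both the statistical accuracy of a kernel method and the cost of computing it. Since the work of Koltchinskii and Gin\'e \cite{KG00}, the theory has mostly asked how close the empirical eigenvalues are to those of the integral operator. Relative bounds were obtained in \cite{JW23}, and Stankewitz and Wahl \cite{SW26} recently extended them to kernels with large multiplicities and unbounded eigenfunctions.

One of the two applications that motivate \cite{SW26} is Gaussian process (GP) regression with the conjugate gradient (CG) or Lanczos algorithm \cite{WPPHC22}. These algorithms work in the Krylov space of a single vector, which contains at most one direction from each eigenspace. To reproduce the posterior covariance, they need the empirical eigenvalues to be \emph{apart from each other}. Stankewitz and Szab\'o \cite{SS24} proved the first contraction rates for the resulting posteriors by transferring eigengaps from the integral operator to the matrix. This requires simple population eigenvalues and uniform moment bounds on the eigenfunctions. The first condition already fails for the Mat\'ern and squared exponential kernels under the uniform design on a square, for isotropic kernels on a sphere, and for wavelet priors. Sharper concentration cannot repair this, since it says nothing about the distances within a block. Section \ref{ssec_Wavelets} contains a kernel whose eigenvalues concentrate and whose CG posterior is inconsistent for every number of iterations.

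This paper shows that the randomness of the design separates the eigenvalues by itself. We prove a level spacing estimate under nothing more than smoothness of the kernel, and deduce that the CG posterior has the risk of the exact posterior, up to a constant factor and a parametric term. The number of iterations required is the effective dimension times $\log n$. For Mat\'ern priors, we remove the logarithm and determine the exact order of the Kullback--Leibler divergence from the exact posterior.

Lower bounds on eigenvalue gaps are known for the Anderson model \cite{Min96,CGK09}, for Wigner matrices \cite{TV17,NTV17}, and for sample covariance matrices built from independent entries \cite{CLOS25}. These proofs use either monotone dependence on the randomness or many independent entries in each row. In a kernel matrix, a whole row is a nonlinear, non-monotone function of one point in fixed dimension. Multiscale arguments give level spacing for certain other random operators \cite{IM16,DE21}, but we are not aware of a comparable result for kernel matrices. Meyer, Musco and Musco \cite{MMM24} showed that single vector Krylov methods depend only logarithmically on the smallest gap, and that gaps can be enforced by perturbing the input. Our results concern the unperturbed matrix and algorithm.

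Section \ref{sec_Main} contains the setting and the main results, and Section \ref{sec_Examples} treats three examples. The probabilistic estimates are proved in Section \ref{sec_Prob}, the level spacing bounds in Section \ref{sec_Spacing}, and the posterior bounds in Section \ref{sec_Post}. Section \ref{sec_Add} gives the remaining proofs for Mat\'ern priors.

\section{Spectral separation for kernel matrices}
\label{sec_Main}

\subsection{Problem setup}

\begin{assumption}[Data setting]
\label{ass_data}
$\X$ is a closed cube in $\R^d$ or a compact, connected, smooth Riemannian manifold of dimension $d\ge1$, possibly with boundary. The points $X_1,\dots,X_n$ are i.i.d., and their law $\PP^X$ has a density $p$ with $L^{-1}\le p\le L$ on $\X$.
\end{assumption}

Let $k$ be a continuous, symmetric, positive semidefinite kernel on $\X$ with reproducing kernel Hilbert space $\HH$. The kernel matrix $K=(n^{-1}k(X_i,X_l))_{i,l\le n}$ has eigenvalues $\hl_1\ge\dots\ge\hl_n$ and orthonormal eigenvectors $\hv_1,\dots,\hv_n$. The integral operator $L_k$ on $L^2=L^2(\PP^X)$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. The covariance operators $\Sigma$ and $\hS$ on $\HH$ are defined by
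\[
 \langle u,\Sigma u\rangle_\HH=\|u\|_{L^2}^2,\qquad
 \langle u,\hS u\rangle_\HH=\|u\|_n^2:=\frac1n\sum_{i=1}^nu(X_i)^2 .
\]
They have the same non-zero eigenvalues as $L_k$ and $K$, respectively. If $v$ is a unit eigenvector of $K$ with eigenvalue $\lambda>0$, then
\begin{equation}
\label{eq_trick}
 u=\frac1{\sqrt{n\lambda}}\sum_{i=1}^nv_ik(X_i,\cdot)
 \quad\text{satisfies}\quad
 \|u\|_\HH=1,\quad \hS u=\lambda u,\quad u(X_i)=\sqrt{n\lambda}\,v_i .
\end{equation}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms.

Fix finitely many smooth embeddings $\theta_a:[0,1]^d\to\X$, called charts, such that the relative interiors of their images cover $\X$. The Sobolev norm is $\|u\|_{H^s}^2=\sum_a\|u\circ\theta_a\|^2_{H^s((0,1)^d)}$. We consider two classes of kernels.

\begin{assumption}[Smooth kernel]
\label{ass_smooth}
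There are $s>d/2+1$ and $B>0$ such that
\begin{equation}
\label{eq_embed}
 \|u\|_{H^s}\le B\|u\|_\HH\qquad\text{for all }u\in\HH .
\end{equation}
\end{assumption}

\begin{assumption}[Mat\'ern kernel]
\label{ass_matern}
$\X$ is a cube or a smooth compact domain in $\R^d$. For some $\nu>0$ and $s=\nu+d/2$, we have $k(x,y)=\Phi_s(x-y)$, where
\[
 \Phi_s(z)=(2\pi)^{-d}\int_{\R^d}e^{\mathrm i\omega\cdot z}(1+|\omega|^2)^{-s}\,d\omega .
\]
\end{assumption}

In the second case, $\HH$ consists of the restrictions of $H^s(\R^d)$, so that \eqref{eq_embed} holds with a constant $B$. Now $s$ may be arbitrarily close to $d/2$, and $\nu=1/2$ gives the Laplace kernel.

Throughout, Assumption \ref{ass_data} and one of Assumptions \ref{ass_smooth} and \ref{ass_matern} are in force, and $\gamma\ge1$ is fixed. Unless stated otherwise, constants $c,C>0$ depend only on $\X,L,s,\gamma$ and, under Assumption \ref{ass_matern}, on $p$. We assume that $n$ exceeds such a constant. Under Assumption \ref{ass_smooth}, the constants do not depend on $k$ or $B$, so the kernel may change with $n$.

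\begin{definition}[Resolution level and effective dimension]
For a sufficiently large constant $C_*$, the resolution level is
\[
 \lambda_*=C_*B^2\Big(\frac{\log n}n\Big)^{2(s-1)/d}\ \text{ under Assumption \ref{ass_smooth}},\qquad
 \lambda_*=C_*B^2\Big(\frac{\log n}n\Big)^{2s/d}\ \text{ under Assumption \ref{ass_matern}}.
\]
The effective dimension at level $\tau>0$ is $N(\tau)=\sum_j\lambda_j/(\lambda_j+\tau)$.
\end{definition}

For every fixed kernel in either class, $\lambda_*=o(1/n)$.

\subsection{Krylov posteriors}

Let $Y_i=f_0(X_i)+\varepsilon_i$, where the $\varepsilon_i\sim N(0,\sigma^2)$ are independent of each other and of the design. We only assume that $\|f_0\|_{L^2}\le n\sigma$. The prior is the centered GP with covariance $k$, which has continuous paths under our assumptions. Put
\[
 \rho=\sigma^2/n,\qquad A=nK+\sigma^2I_n .
\]
For a subspace $S\subseteq\R^n$ with basis matrix $U$, let $C_S=U(U^\top AU)^{-1}U^\top$. Following \cite{WPPHC22}, let $\Pi_S$ be the GP with mean and covariance
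\[
 x\mapsto k(x,X)^\top C_SY,\qquad (x,x')\mapsto k(x,x')-k(x,X)^\top C_Sk(x',X),
\]
where $k(x,X)=(k(x,X_i))_{i\le n}$. The exact posterior is $\Pi=\Pi_{\R^n}$. With the Krylov spaces
\[
 \Kr_m(z)=\operatorname{span}\{z,Kz,\dots,K^{m-1}z\},
\]
the CG posterior after $m$ iterations is $\Pi_m=\Pi_{\Kr_m(Y)}$. This is also the Lanczos posterior started at $Y$. The Lanczos posterior started at an independent vector $Z\sim N(0,I_n)$ is $\Pi_m^Z=\Pi_{\Kr_m(Z)}$, see \cite[Section 2]{SS24}. As in that paper, arithmetic is exact. The risk of a distribution $\Pi'$ on functions is
\[
 \Risk(\Pi')=\int\|f-f_0\|_{L^2}^2\,\Pi'(df).
\]

\subsection{Main results}

\begin{theorem}[Level spacing]
\label{thm_spacing}
There are constants $\kappa,C>0$ such that the following holds for all $\delta>0$.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{ass_smooth},
\[
 \PP\big(\hl_j-\hl_{j+1}\le\delta B^2\text{ for some }j<n\text{ with }\hl_{j+1}\ge\lambda_*\big)\le Cn^\kappa\delta+n^{-\gamma}.
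\]
\item Under Assumption \ref{ass_matern},
\[
 \PP\big(\hl_j-\hl_{j+1}\le\delta\text{ for some }j<n\big)\le Cn^\kappa\delta+n^{-\gamma}.
\]
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec_Spacing}. We have not optimized $\kappa$, since only the logarithm of the gap enters below. The first consequence is that a single starting vector finds all leading eigenvectors.

\begin{theorem}[Krylov approximation of eigenvectors]
\label{thm_krylov}
Let $\tau\ge2\lambda_*$ and $z\in\{Y,Z\}$. With probability at least $1-Cn^{-\gamma}$, for all
\begin{equation}
\label{eq_m}
 m\ge C(N(\tau)+1)\log n
\end{equation}
and all $j$ with $\hl_j\ge\tau$, we have $\dist(\hv_j,\Kr_m(z))\le2^{-m/2}$.
\end{theorem}

\begin{theorem}[Oracle inequality for the CG posterior]
\label{thm_oracle}
Let $2\lambda_*\le\tau\le\rho$. With probability at least $1-Cn^{-\gamma}$, for all $m$ satisfying \eqref{eq_m},
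\begin{align}
 \KL(\Pi_m\,\|\,\Pi)&\le C(\tau/\rho)^2(N(\tau)+1),\label{eq_KL}\\
 \Risk(\Pi_m)&\le\big(1+C\sqrt{\tau/\rho}\,\big)\Big(\Risk(\Pi)+\frac{\sigma^2}n\Big).\label{eq_oracle}
\end{align}
\end{theorem}

No smoothness of $f_0$ is assumed here, so \eqref{eq_oracle} transfers any bound on the risk of the exact posterior. In particular, we obtain the following rates.

\begin{corollary}[Contraction rates]
\label{cor_rates}
Let $2\lambda_*\le\rho$, $m\ge C(N(\rho)+1)\log n$ and
\[
 \epsilon_n^2=\rho(N(\rho)+1)+\inf_{g\in\HH}\big(\|g-f_0\|_{L^2}^2+\rho\|g\|_\HH^2\big).
\]
Then, for $\Pi'\in\{\Pi_m,\Pi_m^Z\}$ and all $M>0$,
\[
 \E\,\Pi'\big(\|f-f_0\|_{L^2}\ge M\epsilon_n\big)\le CM^{-2}+Cn^{-\gamma}.
\]
\end{corollary}

For fixed $\sigma$, this covers every rate $\epsilon\ge n^{-1/2}$ that satisfies the $L^2$ concentration function inequality of \cite{VZ08}. Indeed, a draw $W$ from the prior satisfies
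\[
 N(\rho)\le\sum_j\log(1+\lambda_j/\rho)=-2\log\E e^{-\|W\|_{L^2}^2/(2\rho)}\le\epsilon^2/\rho-2\log\PP(\|W\|_{L^2}\le\epsilon),
\]
so that this inequality gives $N(\rho)\lesssim n\epsilon^2$ and $\epsilon_n\lesssim\epsilon$. In comparison with \cite{SS24}, all conditions on population eigenvalues and eigenfunctions are replaced by regularity of the kernel and the design. Moreover, contraction holds in $L^2$ rather than in the Hellinger distance.

The proof of Theorem \ref{thm_spacing} has two main steps. The first shows that, as one row and column of a matrix vary, an eigenvalue that moves is rarely close to its neighbor. It does not require monotonicity, and it allows arbitrarily many other eigenvalues nearby.

\begin{proposition}[Deterministic bound]
\label{prp_det}
Let $I$ be a compact interval and let $(K(t))_{t\in I}$ be a differentiable family of symmetric $n\times n$ matrices in which only the $i$-th row and column depend on $t$. Suppose that $\|K'(t)-K'(t')\|_\infty\le M|t-t'|^\beta$ for some $M>0$ and $\beta\in(0,1]$. For $\delta,\eta>0$, let $T$ be the set of $t\in I$ such that two consecutive eigenvalues of $K(t)$ differ by at most $\delta$ and one of them has a unit eigenvector $v$ with $|v^\top K'(t)v|\ge\eta$. Then the Lebesgue measure of $T$ satisfies
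\[
 |T|\le\frac{64\,n\delta}\eta\Big(1+|I|\Big(\frac{8M}\eta\Big)^{1/\beta}\Big).
\]
\end{proposition}

The second step shows that some design point always moves one of the two eigenvalues. By a partial derivative $\partial K$, we mean the derivative of $K$ in one coordinate of one point $X_i$. Under Assumption \ref{ass_smooth}, the coordinate is taken in a chart containing $X_i$. Under Assumption \ref{ass_matern}, it is Euclidean.

\begin{proposition}[Probabilistic bounds]
\label{prp_prob}
Let $h\asymp(\log n/n)^{1/d}$ be as in Lemma \ref{lem_sampling}.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{ass_smooth}, with probability at least $1-n^{-\gamma}$, for every $j<n$ with $\hl_{j+1}\ge\lambda_*$ there are $v\in\{\hv_j,\hv_{j+1}\}$ and a partial derivative with $|v^\top(\partial K)v|\ge ch\lambda_*/n$.
\item Under Assumption \ref{ass_matern}, with probability at least $1-Ce^{-cn}$, for every $j<n$ there are $v\in\{\hv_j,\hv_{j+1}\}$ and a partial derivative with $|v^\top(\partial K)v|\ge c\hl_{j+1}/n$.
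\end{enumerate}
\end{proposition}

Reducing a gap estimate to a fixed energy by interlacing is a familiar device \cite{CGK09,TV17,NTV17}. So is the use of vector fields and eigenvalue gradients in Wegner estimates for non-monotone models \cite{Klo95,EH12}. What we add is the rank argument in Proposition \ref{prp_det} and the two non-degeneracy proofs behind Proposition \ref{prp_prob}. These rest on a nonlinear sampling inequality and on a virial identity.

\section{Three examples}
\label{sec_Examples}

In this section, $\sigma$ is fixed, and constants may also depend on $\sigma$ and on the parameters $\epsilon,b,\alpha$ below.

\subsection{Example 1: Heat kernels and manifold learning}

Let $\X$ be a closed manifold and let $k$ be its heat kernel at time $t\le1$. On the sphere with uniform design, \cite{SW26} confines the empirical eigenvalues to narrow blocks around the multiple population eigenvalues. The next result shows that these blocks split completely.

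\begin{corollary}[Heat kernels]
Let $\epsilon,b>0$ and $n^{-2/d+\epsilon}\le t\le1$. With probability at least $1-Cn^{-\gamma}$, every $\hl_j\ge n^{-b}$ is at distance at least $n^{-C}$ from all $\hl_l$ with $l\ne j$. Moreover, $\dist(\hv_j,\Kr_m(Z))\le2^{-m/2}$ whenever $\hl_j\ge1/2$ and $m\ge Ct^{-d/2}\log n$.
\end{corollary}

\begin{proof}
Since $(1+x)^se^{-tx}\le Ct^{-s}$ for $x\ge0$, the embedding \eqref{eq_embed} holds for every $s$ with $B^2=Ct^{-s}$. Hence $\lambda_*\le Cn^{2/d-\epsilon s}(\log n)^{2s/d}\le n^{-b}/2$ for $s$ large. Also, $N(1/2)\le2\tr\Sigma\le Ct^{-d/2}$. Apply Theorems \ref{thm_spacing} and \ref{thm_krylov}.
\end{proof}

The same bound on $B$ holds for the squared exponential kernel $e^{-|x-y|^2/t}$ on a cube. Thus Theorem \ref{thm_oracle} applies to both kernels at the usual scaling $t=n^{-2/(2\alpha+d)}$, for every $\alpha>0$.

\subsection{Example 2: Truncated wavelet priors}
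\label{ssec_Wavelets}

Let the design be uniform on $[0,1]$, and let $(\psi_{rj})$ be the wavelet basis of \cite{CDV93} of regularity larger than $3$, with the scaling functions included in the lowest level. For $\alpha>1/2$ and $R=\lceil\log_2n^{1/(2\alpha+1)}\rceil$, consider
\[
 k(x,y)=\sum_{r\le R}\mu_r\sum_j\psi_{rj}(x)\psi_{rj}(y),\qquad 2^{-r(2\alpha+1)}\le\mu_r\le1 .
\]
This includes the prior of \cite[Section 3.2]{SW26}. Its rank is $D\asymp n^{1/(2\alpha+1)}$, but it has only $O(\log n)$ distinct eigenvalues.

\begin{corollary}[Wavelet priors]
With probability at least $1-Cn^{-\gamma}$, the matrix $K$ has $D$ non-zero eigenvalues with gaps of at least $n^{-C}$, and $\Pi_m=\Pi$ for all $m\ge D+1$. For such $m$, the CG posterior contracts at the rate $n^{-\alpha/(2\alpha+1)}$ if $\sum_{r,j}2^{2\alpha r}\langle f_0,\psi_{rj}\rangle_{L^2}^2\le1$.
\end{corollary}

\begin{proof}
Bernstein's inequality for wavelets gives \eqref{eq_embed} with $s=3$ and $B=C2^{3R}$. Hence $\lambda_*\le Cn^{6/(2\alpha+1)-4}\log^4n=o(1/n)$. Since $\lambda_D\ge c/n$, Lemma \ref{lem_compare} yields $\hl_D\ge c\lambda_D-\lambda_*\ge\lambda_*$, and Theorem \ref{thm_spacing} gives the gaps. Almost surely, $\langle Y,\hv_j\rangle\ne0$ for all $j$. The polynomial $x\prod_{l\le D,l\ne j}(x-\hl_l)$ then shows that $\hv_j\in\Kr_{D+1}(Y)$ for $j\le D$. So $V=0$ in Lemma \ref{lem_KL}, and $\Pi_m=\Pi$. The rate follows from \eqref{eq_exact}, with $g$ the projection of $f_0$ onto the levels $r\le R$.
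\end{proof}

Smoothness cannot be dropped. For the Haar basis with $\mu_r=1$, the kernel equals $D$ if $x$ and $y$ lie in the same dyadic cell of length $1/D$, and zero otherwise. It satisfies the local Weyl law of \cite{SW26} with constant one. The non-zero eigenvalues of $K$ are $D/n$ times the cell counts. With high probability, these counts are integers within $C\sqrt{n\log n/D}$ of $n/D$. The number of distinct eigenvalues, and thus the dimension of every Krylov space, is then $O(\sqrt{n\log n/D})$. For $\alpha<1$, this is $o(D)$. Consequently, for every $m$, the CG posterior retains the prior variance one in $D-o(D)$ orthogonal directions.

\subsection{Example 3: Mat\'ern priors}

For Mat\'ern priors, the logarithm in \eqref{eq_m} can be removed, and the resulting bounds are optimal. The proof is given in Section \ref{sec_Add}.

\begin{theorem}[Sharp iteration counts]
\label{thm_matern}
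Let Assumption \ref{ass_matern} hold, let $p$ be H\"older continuous on $\X$, and put $m_n=n^{d/(2\nu+d)}$.
\begin{enumerate}[label=(\roman*)]
\item Let $f_0$ be the restriction of a function in the unit ball of $H^\nu(\R^d)$. If $m\ge Cm_n$, then $\Pi_m$ and $\Pi_m^Z$ contract in $L^2$ at the minimax rate $n^{-\nu/(2\nu+d)}$. If $m=o(m_n)$, then no $\Pi_S$ with $\dim S\le m$ does.
\item If $Cm_n\le m\le n/\log^4n$, then with probability at least $1-Cn^{-\gamma}$,
\[
 c\,n^2m^{-1-4\nu/d}\le\inf_{\dim S\le m}\KL(\Pi_S\,\|\,\Pi)\le\KL(\Pi_m\,\|\,\Pi)\le C\,n^2m^{-1-4\nu/d}.
\]
\end{enumerate}
\end{theorem}

Thus CG is within a constant factor of the best choice of $m$ search directions. For $\nu>d/4$, it approximates the exact posterior in total variation once $m\gg n^{2d/(4\nu+d)}$.

\section{Proofs of the probabilistic estimates}
\label{sec_Prob}

\subsection{Sampling inequalities}

For a continuously differentiable $u$, let $\Delta(u)=\max|u(X_i)\,\partial_eu(X_i)|$. The maximum runs over all $i$, all charts containing $X_i$, and all coordinates $e$. Part (i) of the next lemma is a standard type of inequality, see \cite{NWW05}. Part (ii) says that a smooth function is nearly constant if, at every design point, either its value or its gradient nearly vanishes.

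\begin{lemma}[Sampling inequalities]
\label{lem_sampling}
Let $s>d/2$. For all $u\in H^s$ and $t\in(0,1]$,
\begin{equation}
\label{eq_sup}
 \sup_\X u^2\le Ct^{-d}\big(\|u\|_{L^2}^2+t^{2s}\|u\|_{H^s}^2\big).
\end{equation}
Moreover, there are $h\asymp(\log n/n)^{1/d}$ and an event $\Omega$ of probability at least $1-n^{-\gamma}$ on which the following holds for all $u\in H^s$.
\begin{enumerate}[label=(\roman*)]
\item $\|u\|_n^2\le C(\|u\|_{L^2}^2+h^{2s}\|u\|_{H^s}^2)$ and $\|u\|_{L^2}^2\le C(\|u\|_n^2+h^{2s}\|u\|_{H^s}^2)$.
\item If $s>d/2+1$, then $\min_{b\in\R}\|u-b\|_n^2\le C(h^{-1}\Delta(u)+h^{2s-2}\|u\|_{H^s}^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1/h$ be an integer and divide every chart into cubes $Q$ of side $h$. We identify $u$ with $u\circ\theta_a$ and write $\|\cdot\|_Q$ for the supremum norm on $Q$. By the Bramble--Hilbert lemma for integer and fractional orders \cite{DS80} and the Sobolev embedding, there are polynomials $q_Q$ of degree less than $s$ with
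\[
 \|u-q_Q\|_Q\le e_Q:=Ch^{s-d/2}|u|_{H^s(Q)},\qquad
 h\|\nabla(u-q_Q)\|_Q\le e_Q\quad\text{if }s>d/2+1 .
\]
The squared seminorms are superadditive, so that
\begin{equation}
\label{eq_eQ}
 \sum_Qh^de_Q^2\le Ch^{2s}\|u\|_{H^s}^2 .
\end{equation}
By scaling and compactness, all polynomials $q,\tilde q$ of degree at most $2s$ satisfy
\begin{equation}
\label{eq_poly}
 h^d\|q\|_Q^2\le C\int_Qq^2,\qquad h\|\nabla q\|_Q\le C\|q\|_Q,\qquad\|q\|_Q\|\tilde q\|_Q\le C\|q\tilde q\|_Q .
\end{equation}
The first of these inequalities and \eqref{eq_eQ} give
\begin{equation}
\label{eq_sumsup}
 \sum_Qh^d\|u\|_Q^2\le C\big(\|u\|_{L^2}^2+h^{2s}\|u\|_{H^s}^2\big).
\end{equation}
Taking $h=1/\lceil1/t\rceil$ proves \eqref{eq_sup}.

By the second inequality in \eqref{eq_poly}, we can divide each $Q$ into a fixed number of congruent subcubes such that every such polynomial satisfies $|q|\ge\|q\|_Q/2$ on an entire subcube. Let $\Omega$ be the event that each subcube contains between $cnh^d$ and $Cnh^d$ design points. By the Chernoff bound, $\PP(\Omega)\ge1-n^{-\gamma}$ if $h^d$ is a sufficiently large multiple of $\log n/n$. We now work on $\Omega$.

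For (i), the first claim follows from \eqref{eq_sumsup}. Each $Q$ contains at least $cnh^d$ design points with $|u(X_i)|\ge\|q_Q\|_Q/2-e_Q$. Hence
\[
 h^d\|u\|_Q^2\le\frac Cn\sum_{X_i\in Q}u(X_i)^2+Ch^de_Q^2 ,
\]
and summation gives the second claim.

For (ii), fix $Q$ and a coordinate $e$, and put $q=q_Q$ and $w=(h\Delta(u))^{1/2}+e_Q$. At every design point in $Q$, we have $\min(|u|,h|\partial_eu|)\le(h\Delta(u))^{1/2}$, and so $\min(|q|,h|\partial_eq|)\le w$. By \eqref{eq_poly}, it follows that $h|q\,\partial_eq|\le Cw\|q\|_Q$ at these points. Since every subcube contains one of them,
\[
 h\|q\|_Q\|\partial_eq\|_Q\le Ch\|q\,\partial_eq\|_Q\le Cw\|q\|_Q .
\]
Therefore $h\|\partial_eq\|_Q\le Cw$, which is trivially true if $q=0$. We conclude that $h\|\nabla u\|_Q\le Cw$ and, by \eqref{eq_eQ},
\[
 G:=\sum_Qh^d\|\nabla u\|_Q^2\le C\big(h^{-1}\Delta(u)+h^{2s-2}\|u\|_{H^s}^2\big).
\]
As $\X$ is connected, the Poincar\'e inequality provides $b$ with $\|u-b\|_{L^2}^2\le CG$. Finally,
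\[
 \|u-b\|_n^2\le C\sum_Qh^d\|u-b\|_Q^2\le C\big(\|u-b\|_{L^2}^2+h^2G\big)\le CG.\qedhere
\]
\end{proof}

\begin{lemma}[Comparison of covariance operators]
\label{lem_compare}
On $\Omega$, for all $\tau\ge\lambda_*$,
\begin{equation}
\label{eq_compare}
 c(\Sigma+\tau)\preceq\hS+\tau\preceq C(\Sigma+\tau).
\end{equation}
For each such $\tau$, with probability at least $1-2n^{-\gamma}$,
\begin{equation}
\label{eq_Nhat}
 \sum_j\frac{\hl_j}{\hl_j+\tau}\le C(N(\tau)+1).
\end{equation}
\end{lemma}

\begin{proof}
Since $B^2h^{2s}\le C\lambda_*$, the first claim is Lemma \ref{lem_sampling}(i). On $\Omega$, the left-hand side of \eqref{eq_Nhat} is therefore at most $C\tr\hS(\Sigma+\tau)^{-1}=Cn^{-1}\sum_i\ell_\tau(X_i)$, where
\[
 \ell_\tau(x)=\|(\Sigma+\tau)^{-1/2}k(x,\cdot)\|_\HH^2=\sup_{u\ne0}\frac{u(x)^2}{\|u\|_{L^2}^2+\tau\|u\|_\HH^2}.
\]
We have $\E\ell_\tau(X_1)=N(\tau)$, and \eqref{eq_sup} with $t=h$ gives $\ell_\tau\le Cn/\log n$. Bernstein's inequality finishes the proof.
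\end{proof}

\subsection{Non-degeneracy of the eigenvalues}

\begin{proof}[Proof of Proposition \ref{prp_prob}(i)]
Put $\beta=\min(1/2,s-d/2-1)$. By \eqref{eq_embed} and the Sobolev embedding, the unit ball of $\HH$ is bounded by $CB$ in $C^{1,\beta}$. By duality, the map $y\mapsto k(\theta_a(y),\cdot)\in\HH$ has $C^{1,\beta}$-norm at most $CB$. Thus, as a function of one coordinate $t$ of one design point, $K$ is differentiable with
\begin{equation}
\label{eq_holder}
 \|K'(t)-K'(t')\|_\infty\le CB^2|t-t'|^\beta .
\end{equation}
Let $v$ and $u$ be related by \eqref{eq_trick}. Differentiating $v^\top Kv=n^{-1}\|\sum_lv_lk(X_l,\cdot)\|_\HH^2$ in coordinate $e$ of $X_i$, with $v$ held fixed, gives
\begin{equation}
\label{eq_FH}
 v^\top(\partial K)v=\frac2n\,u(X_i)\,\partial_eu(X_i).
\end{equation}
Now let $\hl_{j+1}\ge\lambda_*$. By Bessel's inequality, some $v\in\{\hv_j,\hv_{j+1}\}$ satisfies $(\sum_iv_i)^2\le n/2$. The corresponding $u$ has $\min_b\|u-b\|_n^2\ge\lambda_*/2$. On $\Omega$, Lemma \ref{lem_sampling}(ii) gives
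\[
 \lambda_*/2\le Ch^{-1}\Delta(u)+CB^2h^{2s-2}.
\]
For $C_*$ large, the last term is at most $\lambda_*/4$. Hence $\Delta(u)\ge ch\lambda_*$, and \eqref{eq_FH} proves the claim.
\end{proof}

For the second part, recall that $\Phi_s(z)$ is a multiple of $|z|^\nu K_\nu(|z|)$, where $K_\nu$ is the modified Bessel function. It is smooth away from zero, and its derivatives decay exponentially. On bounded sets,
\begin{equation}
\label{eq_bessel}
 |\nabla\Phi_s(z)|\le C|z|^{c-1},\qquad|\nabla^2\Phi_s(z)|\le C|z|^{-2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prp_prob}(ii)]
Almost surely, the design points are distinct, so that $K$ is positive definite. Let $\PP_n$ be their empirical measure. For a polynomial vector field $F$ on $\R^d$, put
\[
 k_F(x,y)=(F(x)-F(y))\cdot\nabla\Phi_s(x-y),\qquad k_F(x,x)=0 .
\]
This kernel is continuous by \eqref{eq_bessel}. Its matrix
\[
 K_F=(n^{-1}k_F(X_i,X_l))_{i,l}=\sum_iF(X_i)\cdot\nabla_{X_i}K
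\]
is a combination of $nd$ partial derivatives with bounded coefficients. We will find a finite family of fields and a weak neighborhood $\mathcal U$ of $\PP^X$ with the following property. If $\PP_n\in\mathcal U$, then for each $j<n$, some $v\in\{\hv_j,\hv_{j+1}\}$ and some $F$ in the family satisfy $|v^\top K_Fv|\ge c\hl_{j+1}$. This suffices, since $\PP(\PP_n\notin\mathcal U)\le Ce^{-cn}$ by Hoeffding's inequality for finitely many test functions.

\emph{Small eigenvalues.} Take $F(x)=x$. The Fourier transform of $z\cdot\nabla\Phi_s(z)$ is $-\operatorname{div}(\omega(1+|\omega|^2)^{-s})$, which gives the virial identity
\begin{equation}
\label{eq_virial}
 z\cdot\nabla\Phi_s(z)=2\nu\,\Phi_s(z)-2s\,\Phi_{s+1}(z).
\end{equation}
Let $v,\lambda,u$ be as in \eqref{eq_trick}, let $K^+$ be the kernel matrix of $\Phi_{s+1}$, and put $e_\omega(x)=e^{\mathrm i\omega\cdot x}$. Then $n^{-1/2}\sum_lv_le_\omega(X_l)=\sqrt\lambda\langle u,e_\omega\rangle_\HH$, with the inner product extended complex linearly. Splitting the Fourier integral at $|\omega|^2=4s/\nu$, we get
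\begin{equation}
\label{eq_split}
 v^\top K^+v\le\frac\nu{4s}\lambda+\lambda\int_{|\omega|^2\le4s/\nu}|\langle u,e_\omega\rangle_\HH|^2\,d\omega .
\end{equation}
The real and imaginary parts of these $e_\omega$ form a compact subset of $\HH$. Since $\Sigma$ is injective on $\HH$, its range is dense. Thus, for every $\epsilon>0$, each element $g$ of this compact set is within $\epsilon$ of some $\Sigma w$ with $\|w\|_\HH\le C_\epsilon$. It follows that
\[
 |\langle u,g\rangle_\HH|\le\epsilon+C_\epsilon\|\Sigma u\|_\HH\le\epsilon+C_\epsilon\big(\lambda+\|\hS-\Sigma\|_2\big).
\]
So there is a constant $\lambda_0>0$ such that the integral in \eqref{eq_split} is at most $\nu/(4s)$ if $\lambda\le\lambda_0$ and $\|\hS-\Sigma\|_2\le\lambda_0$. The latter condition holds on a weak neighborhood of $\PP^X$, because $\|\hS-\Sigma\|_2^2=\iint k^2\,d(\PP_n-\PP^X)^{\otimes2}$. Now \eqref{eq_virial} gives $v^\top K_Fv\ge\nu\lambda$. This settles the case $\hl_{j+1}\le\lambda_0$.

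\emph{Large eigenvalues.} Enumerate the monomial vector fields as $F_1,F_2,\dots$. We claim that there are an integer $R$ and a weak neighborhood of $\PP^X$ on which, for any two orthonormal eigenvectors with eigenvalues at least $\lambda_0$, one of them satisfies $\max_{r\le R}|v^\top K_{F_r}v|\ge1/R$. As $\hl_1\le\Phi_s(0)$, this completes the proof.

If the claim fails, there are configurations with $\PP_n\to\PP^X$ weakly, each with two such eigenvectors, along which $v^\top K_Fv\to0$ for both vectors and every polynomial field $F$. The functions $\phi=\lambda^{-1/2}u$ are orthonormal in $L^2(\PP_n)$ and satisfy
\[
 \|\phi\|_\HH\le\lambda_0^{-1/2},\qquad\lambda\phi=\int k(\cdot,y)\phi(y)\,\PP_n(dy),\qquad
 v^\top K_Fv=\iint k_F\,(\phi\otimes\phi)\,d\PP_n^{\otimes2}.
\]
The embedding $\HH\subset C(\X)$ is compact. Along a subsequence, the two eigenvalues therefore converge, and the two functions converge uniformly. The limits are orthonormal in $L^2$. Each limit satisfies $\lambda\phi=\Phi_s*(\phi p)$ with $\lambda\ge\lambda_0$, and is continuously differentiable since $\nabla\Phi_s$ is integrable. As $\nabla\Phi_s$ is odd,
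\[
 0=\iint k_F\,(\phi\otimes\phi)\,d(\PP^X)^{\otimes2}=2\lambda\int\phi\,F\cdot\nabla\phi\,d\PP^X
\]
for every polynomial field $F$. Hence $\nabla(\phi^2)=0$, and $\phi=\pm1$ by connectedness. This contradicts the orthogonality of the two limits.
\end{proof}

\section{Proofs of the level spacing bounds}
\label{sec_Spacing}

\begin{proof}[Proof of Proposition \ref{prp_det}]
The set $T$ is closed. The minor obtained by deleting row and column $i$ does not depend on $t$. By Cauchy interlacing, it has an eigenvalue between any two consecutive eigenvalues of $K(t)$. Thus $T\subseteq\bigcup_zT_z$, where $z$ runs over the $n-1$ eigenvalues of the minor. Here $T_z$ is the set of $t$ for which $K(t)$ has a unit eigenvector $v$ with eigenvalue in $[z-\delta,z+\delta]$ and $|v^\top K'(t)v|\ge\eta$.

Fix $z$ and a subinterval $I'\subseteq I$ of length at most $(\eta/(8M))^{1/\beta}$. On $I'$, the derivative $K'$ varies by at most $\eta/8$. Suppose that $T_z\cap I'$ contains points $t_1,t_2,t_3$ at mutual distances at least $16\delta/\eta$. Let $v_1,v_2,v_3$ and $z_1,z_2,z_3$ be the corresponding eigenvectors and eigenvalues. For $a\ne b$, the function $g(t)=v_a^\top K(t)v_b$ satisfies
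\[
 |g(t_a)-g(t_b)|=|z_a-z_b|\,|v_a^\top v_b|\le2\delta .
\]
By the mean value theorem, $|g'|\le\eta/8$ somewhere in $I'$. Consequently,
\[
 |v_a^\top K'(t_1)v_b|\le\eta/4\quad(a\ne b),\qquad|v_a^\top K'(t_1)v_a|\ge7\eta/8 .
\]
The matrix $(v_a^\top K'(t_1)v_b)_{a,b\le3}$ is strictly diagonally dominant, and so has rank three. But $K'(t_1)$ is supported on one row and one column, and so has rank at most two.

This contradiction shows that $T_z\cap I'$ is covered by two intervals of length $32\delta/\eta$. It remains to sum over $z$ and over at most $1+|I|(8M/\eta)^{1/\beta}$ subintervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spacing}]
For (i), put $\eta=ch\lambda_*/n$, so that $B^2/\eta\le Cn^{1+(2s-1)/d}$. Fix an index $i$, a chart $\theta_a$ and a coordinate $e$. Consider the event that $X_i$ lies in this chart, that two consecutive eigenvalues differ by at most $\delta B^2$, and that one of them has a unit eigenvector with $|v^\top(\partial K)v|\ge\eta$ for this partial derivative. Condition on the other design points. In the chart, the law of $X_i$ has a bounded density. By Fubini's theorem, \eqref{eq_holder} and Proposition \ref{prp_det} on each line in direction $e$, the event has probability at most
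\[
 Cn\,\frac{\delta B^2}\eta\Big(1+\Big(\frac{B^2}\eta\Big)^{1/\beta}\Big).
\]
On the event of Proposition \ref{prp_prob}(i), a small gap above $\lambda_*$ implies one of these at most $Cn$ events. This proves (i) with $\kappa=2+(1+1/\beta)(1+(2s-1)/d)$.

For (ii), put $r=cn^{-(\gamma+2)/d}$. With probability at least $1-n^{-\gamma}/2$, the design points have mutual distances at least $r$. Let $\chi$ be smooth and supported in the open ball of radius $1/2$, with $\chi(0)=1$. For a unit vector $v$, the function $f=\sum_iv_i\chi((\cdot-X_i)/r)$ then has $\|f\|_\HH\le Cr^{-\lceil s\rceil}$, and
\[
 1=\sum_iv_if(X_i)\le\|f\|_\HH\,(n\,v^\top Kv)^{1/2}.
\]
Hence $\hl_n\ge cr^{2\lceil s\rceil}/n$, and the lower bound in Proposition \ref{prp_prob}(ii) is at least $\eta=cr^{2\lceil s\rceil}/n^2$.

Now move one coordinate of $X_i$ within a fixed cube containing $\X$. The positions at distance at least $r$ from all other points form at most $n$ compact intervals. On each of them, $\|K''\|_\infty\le Cr^{-2}$ by \eqref{eq_bessel}. We apply Proposition \ref{prp_det} with $\beta=1$ on each interval and argue as in (i). The probability in (ii) is then at most
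\[
 Cn^3\,\frac\delta\eta\Big(1+\frac1{r^2\eta}\Big)+\frac{n^{-\gamma}}2+Ce^{-cn}.\qedhere
\]
\end{proof}

\section{Proofs of the posterior bounds}
\label{sec_Post}

\subsection{Krylov spaces}

Fix $\tau\ge2\lambda_*$ and let $J=\#\{l:\hl_l\ge\tau/2\}$. For $j$ with $\hl_j\ge\tau$, put
\[
 E_j=\sum_{l\le J,\,l\ne j}\log_+\frac{\hl_l}{|\hl_l-\hl_j|},\qquad\text{and let}\qquad\widehat m=J+\max_jE_j+\log n ,
\]
where an empty maximum is zero. Let $\Omega_\tau\subseteq\Omega$ be the event on which \eqref{eq_Nhat} holds and the gaps among $\hl_1,\dots,\hl_J$ exceed $n^{-\kappa-\gamma}B^2$. It depends only on the design, and $\PP(\Omega_\tau)\ge1-Cn^{-\gamma}$ by Theorem \ref{thm_spacing}. We always have
\begin{equation}
\label{eq_trace}
 \hl_1\le\tr K\le CB^2\le n^C\tau .
\end{equation}
On $\Omega_\tau$, each summand of $E_j$ is thus at most $C\log n$, and $J\le C(N(\tau)+1)$. Therefore \eqref{eq_m}, with a large enough constant, implies
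\begin{equation}
\label{eq_mhat}
 m\ge C\widehat m .
\end{equation}
The proofs in this section use the lower bound on $m$ only through \eqref{eq_mhat}.

\begin{proof}[Proof of Theorem \ref{thm_krylov}]
We use a polynomial filter, as in \cite{Saa80,MMM24}. Given the design, each $\langle Y,\hv_j\rangle$ is Gaussian with variance $\sigma^2$. Also, $\E|Y|^2\le2n^3\sigma^2$. With probability at least $1-Cn^{-\gamma}$, we thus have
\begin{equation}
\label{eq_start}
 |Y|\le n^C\sigma,\qquad\min_j|\langle Y,\hv_j\rangle|\ge n^{-\gamma-1}\sigma .
\end{equation}
The same holds for $Z$ with $\sigma$ replaced by one. For $\hl_j\ge\tau$, the polynomial
\[
 q_j(x)=\Big(\frac x{\hl_j}\Big)^{m-J}\prod_{l\le J,\,l\ne j}\frac{\hl_l-x}{\hl_l-\hl_j}
\]
has degree $m-1$. It equals one at $\hl_j$, vanishes at the other $\hl_l$ with $l\le J$, and is bounded by $2^{J-m}e^{E_j}$ on $[0,\tau/2]$. Hence, by \eqref{eq_mhat},
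\[
 \Big|\hv_j-\frac{q_j(K)z}{\langle z,\hv_j\rangle}\Big|\le2^{J-m}e^{E_j}n^C\le2^{-m/2}.\qedhere
\]
\end{proof}

\subsection{From Krylov spaces to posteriors}

As in the variational theory \cite{BRW20,NSZ22} and in \cite{SS24}, we compare posteriors through the Kullback--Leibler divergence.

\begin{lemma}[Divergence formula]
\label{lem_KL}
Let $P$ be the orthogonal projection onto $S^\perp$, and put
\[
 r=Y-AC_SY,\qquad V=P(nK-n^2KC_SK)P,\qquad\psi(x)=x-\log(1+x).
\]
Then $0\preceq V\preceq nPKP$ and
\[
 2\KL(\Pi_S\,\|\,\Pi)=\tr\psi(V/\sigma^2)+\sigma^{-2}\,r^\top V(\sigma^2+V)^{-1}r .
\]
\end{lemma}

\begin{proof}
Write $\mathbf f=(f(X_i))_{i\le n}$. For fixed data and $S$, Gaussian conditioning shows that $\Pi_S$ has density proportional to $\exp(-|(I-P)(Y-\mathbf f)|^2/(2\sigma^2))$ with respect to the prior. This is an algebraic identity, so $S$ may depend on $Y$. Thus $d\Pi/d\Pi_S$ is proportional to $\exp(-|\xi|^2/(2\sigma^2))$, where $\xi=P(Y-\mathbf f)$. Under $\Pi_S$, we have $\xi\sim N(r,V)$, because $PC_S=0$ and $Pr=r$. The claim follows by evaluating the Gaussian integrals in
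\[
 \KL(\Pi_S\,\|\,\Pi)=\frac{\E_{\Pi_S}|\xi|^2}{2\sigma^2}+\log\E_{\Pi_S}e^{-|\xi|^2/(2\sigma^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_oracle}]
Let $S=\Kr_m(Y)$, and work on the intersection of $\Omega_\tau$ and \eqref{eq_start}. By Theorem \ref{thm_krylov} and \eqref{eq_trace}, the eigenvalues $\hl_j\ge\tau$ contribute to $PKP$ a positive semidefinite matrix of trace at most $2^{-m}\tr K\le\tau$. By \eqref{eq_Nhat}, the eigenvalues below $\tau$ sum to at most $C\tau(N(\tau)+1)$. Hence
\begin{equation}
\label{eq_V}
 \|V\|_\infty\le2n\tau,\qquad\tr V\le Cn\tau(N(\tau)+1).
\end{equation}
As $\psi(x)\le x^2/2$, the first term in Lemma \ref{lem_KL} is at most $C(\tau/\rho)^2(N(\tau)+1)$.

The second term is at most $|r|^2/\sigma^2$. The vector $C_SY$ is the $A$-orthogonal projection of $A^{-1}Y$ onto $S$, and $A=n(K+\rho)$. Therefore $r^\top A^{-1}r\le\sigma^{-2}|q(K)Y|^2$ for every polynomial $q$ of degree at most $m$ with $q(-\rho)=1$. We choose
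\[
 q(x)=-\frac x\rho\Big(\frac{\rho-x}{2\rho}\Big)^{m-J-1}\prod_{l:\,\hl_l\ge\tau}\frac{\hl_l-x}{\hl_l+\rho}.
\]
It vanishes at all eigenvalues $\hl_l\ge\tau$ and is bounded by $(\tau/\rho)2^{J+1-m}$ on $[0,\tau]$. Since $\|A\|_\infty\le n^C\sigma^2$ by \eqref{eq_trace}, we obtain
\[
 |r|^2/\sigma^2\le n^C4^{J+1-m}(\tau/\rho)^2\le(\tau/\rho)^2 .
\]
This proves \eqref{eq_KL}.

The covariance function of $\Pi$ is $\rho\langle k(x,\cdot),(\hS+\rho)^{-1}k(x',\cdot)\rangle_\HH$. Its covariance operator $\Gamma$ on $L^2$ thus has the same non-zero eigenvalues as $\rho\Sigma^{1/2}(\hS+\rho)^{-1}\Sigma^{1/2}$. By \eqref{eq_compare},
\begin{equation}
\label{eq_Gamma}
 \|\Gamma\|_\infty\le C\rho,\qquad c\rho N(\rho)\le\tr\Gamma\le C\rho N(\rho).
\end{equation}
Talagrand's Gaussian transportation inequality \cite{Tal96} gives $W_2^2(\Pi',\Pi)\le2\|\Gamma\|_\infty\KL(\Pi'\,\|\,\Pi)$ for every $\Pi'$, where $W_2$ is the Wasserstein distance on $L^2$. Hence
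\begin{equation}
\label{eq_transport}
 \Risk(\Pi')^{1/2}\le\Risk(\Pi)^{1/2}+C\big(\rho\KL(\Pi'\,\|\,\Pi)\big)^{1/2}.
\end{equation}
Finally, $\tau N(\tau)\le\rho N(\rho)\le C\tr\Gamma\le C\Risk(\Pi)$. So \eqref{eq_KL} implies $\rho\KL(\Pi_m\,\|\,\Pi)\le C(\tau/\rho)(\Risk(\Pi)+\rho)$, and \eqref{eq_oracle} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rates}]
Let $\bar f$ minimize $\mathcal L(g)=\|g-f_0\|_n^2+\rho\|g\|_\HH^2$ over $\HH$. Given the design, the mean of $\Pi$ is $\bar f$ plus a centered Gaussian element of $\HH$. Its covariance is $\rho\hS(\hS+\rho)^{-2}$, so its expected squared $L^2$-norm is at most $\tr\Gamma$. On $\Omega$, for every $g\in\HH$,
\[
 c\|\bar f-g\|_{L^2}^2\le\|\bar f-g\|_n^2+\rho\|\bar f-g\|_\HH^2=\mathcal L(g)-\mathcal L(\bar f)\le\mathcal L(g).
\]
Together with \eqref{eq_Gamma}, this gives
\begin{equation}
\label{eq_exact}
 \E\big(\mathbf 1_\Omega\Risk(\Pi)\big)\le C\epsilon_n^2 .
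\end{equation}
For $\Pi_m$, it remains to apply \eqref{eq_oracle} with $\tau=\rho$ and Markov's inequality.

For $S=\Kr_m(Z)$, the bounds \eqref{eq_V} hold with $\tau=\rho$ on a subset of $\Omega$ that has probability at least $1-Cn^{-\gamma}$ and does not depend on the noise. Put $H=(\sigma^2+V)^{-1/2}(I-AC_S)$. Since $A-AC_SA=\sigma^2P+V$, we have $HAH^\top=P$, and so $\sigma^2HH^\top\preceq I$. The second term in Lemma \ref{lem_KL} equals $\sigma^{-2}|V^{1/2}HY|^2$. Its expectation over the noise is at most
\[
 \sigma^{-2}\big(\|V\|_\infty\,\mathbf f_0^\top A^{-1}\mathbf f_0+\tr V\big)\le2\mathcal L(\bar f)/\rho+C(N(\rho)+1),
\]
where we used the identity $\mathcal L(\bar f)=\rho\,\mathbf f_0^\top A^{-1}\mathbf f_0$. The first term is bounded as before. Since $\E\mathcal L(\bar f)\le\epsilon_n^2$, the claim follows from \eqref{eq_transport}, \eqref{eq_exact} and Markov's inequality.
\end{proof}

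\section{Additional proofs for Mat\'ern priors}
\label{sec_Add}

To remove the logarithm, we show that few summands of $E_j$ are large. This uses the classical eigenvalue asymptotics of \cite{Wid63}, but with a remainder term, for which we include a proof.

\begin{lemma}[Weyl law with remainder]
\label{lem_weyl}
In the setting of Theorem \ref{thm_matern}, there are $c_p>0$ and $\zeta\in(0,d/(2s))$ such that
\[
 \#\{j:\lambda_j>\lambda\}=c_p\lambda^{-d/(2s)}+O\big(\lambda^{-d/(2s)+\zeta}\big)\qquad\text{for all }\lambda>0 .
\]
In particular, $\lambda_j\asymp j^{-2s/d}$ and $N(\tau)\le C\tau^{-d/(2s)}$.
\end{lemma}

\begin{proof}
It suffices to consider small $\lambda$. Let $\beta\in(0,1]$ be a H\"older exponent of $p$, and put
\[
 \Lambda=\lambda^{-1/(2s)},\qquad\epsilon=\Lambda^{-c_0},\qquad b=\lceil\epsilon^{-2/\beta}\rceil,\qquad\ell=\lceil\Lambda^{1/2}\rceil .
\]
Here $c_0>0$ is so small that $b/\ell\le\epsilon$ and $\ell/\Lambda\le\epsilon^{2s+2}$. Call a self-adjoint perturbation negligible if it has rank $O(\epsilon\Lambda^d)$ or norm $O(\epsilon\lambda)$. A bounded number of these changes the counting function by $O(\epsilon\Lambda^d)$, up to a shift of its argument to $\lambda'=\lambda(1+O(\epsilon))$.

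Place $\X$ in a torus $\R^d/T\mathbb Z^d$ with $T>4\operatorname{diam}\X$, and extend $p$ by zero. On $\X-\X$, the function $\Phi_s$ differs from its periodization by the restriction of a smooth periodic function. Splitting the Fourier series of the latter at frequency $\ell$ gives two negligible perturbations. We may thus count the eigenvalues of $a^{1/2}pa^{1/2}$ on the torus, where $a$ is the Fourier multiplier $a(\omega)=(1+|\omega|^2)^{-s}$.

The functions $\inf_y(p(y)+\sqrt b\,|x-y|)$ and $\sup_y(p(y)-\sqrt b\,|x-y|)$ enclose $p$, are $\sqrt b$-Lipschitz, and differ by $O(b^{-\beta/2})$ in $L^1$. By Jackson's theorem, there are trigonometric polynomials $q_-\le p\le q_+$ of degree at most $b$ in each variable, with $|q_\pm|\le C$ and $\int(q_+-q_-)\le C\epsilon$. By monotonicity, it is enough to count the eigenvalues of $a^{1/2}qa^{1/2}$ for $q=q_\pm$. In the Fourier basis, this is a band matrix of width $b$.

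Divide the frequency lattice into cubes $Q$ of $\ell^d$ points, with centers $\omega_Q$. For a large constant $C_0$, call a cube low if $|\omega_Q|<\epsilon\Lambda$, high if $|\omega_Q|>C_0\Lambda$, and middle otherwise. The following changes are negligible.
\begin{enumerate}[label=(\alph*)]
\item Delete the rows and columns of the low cubes. This has rank $O(\epsilon^d\Lambda^d)$.
\item Delete the entries linking a middle cube to another cube. This has rank $O(\Lambda^db/\ell)$.
\item Replace $a$ by $a(\omega_Q)$ on each middle cube. This has norm $O((\epsilon\Lambda)^{-2s-1}\ell)$.
\item Replace each resulting Toeplitz block by the corresponding circulant block. This has total rank $O(\Lambda^db/\ell)$.
\end{enumerate}
The remaining block of high frequencies has norm at most $\lambda/2$. The circulant block of $Q$ has the eigenvalues $a(\omega_Q)q(x)$, where $x$ runs over the grid of mesh $T/\ell$. For fixed $x$, the condition $a(\omega_Q)q(x)>\lambda'$ describes a ball of radius $\Lambda(q(x)\vee0)^{1/(2s)}+O(\epsilon\Lambda)$. Counting the centers in this ball, we find that the number of eigenvalues above $\lambda'$ is
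\[
 \frac{\operatorname{vol}\{|\omega|\le1\}}{(2\pi)^d}\,\Lambda^d\Big(\frac T\ell\Big)^d\sum_x(q(x)\vee0)^{d/(2s)}+O(\epsilon\Lambda^d).
\]
Since $q$ is $Cb$-Lipschitz and $\int|q-p|\le C\epsilon$, the Riemann sum equals $\int p^{d/(2s)}+O(\epsilon^{d/(2s)})$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_matern}]
\emph{Upper bounds.} Let $\tau\le\rho$ be such that $D:=\tau^{-d/(2s)}\le n/\log^4n$. Then $\tau\ge2\lambda_*$. We claim that $\widehat m\le CD$ on an event that depends only on the design and has probability at least $1-Cn^{-\gamma}$.

Put $\epsilon=1/\log n$ and $g_i=(\Sigma+\tau)^{-1/2}k(X_i,\cdot)$. By \eqref{eq_sup} with $t=\tau^{1/(2s)}$, we have $\|g_i\|_\HH^2=\ell_\tau(X_i)\le CD$. The operators $\xi_i=g_i\otimes g_i-\E g_i\otimes g_i$ therefore satisfy $\|\xi_i\|_\infty\le CD$, $\|\E\xi_i^2\|_\infty\le CD$ and $\tr\E\xi_i^2\le CD^2$. The operator Bernstein inequality with intrinsic dimension \cite{Min17} gives
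\[
 \PP\Big(\Big\|\frac1n\sum_i\xi_i\Big\|_\infty>\epsilon\Big)\le CD\exp(-cn\epsilon^2/D)\le n^{-\gamma}.
\]
Outside this event, $|\hl_l-\lambda_l|\le\epsilon(\lambda_l+\tau)$ for all $l\le n$. For $l\le J$, it follows that $|\hl_l-\lambda_l|\le C\epsilon\hl_l$. On $\Omega_\tau$, we then have, for $\hl_j\ge\tau$ and $\vartheta\in[\epsilon,1]$,
\[
 \#\{l\le J:|\hl_l-\hl_j|\le\vartheta\hl_l\}\le C\vartheta D .
\]
For $\vartheta$ above a small constant, this follows from $J\le CD$. Otherwise, each $l$ in the set has $|\lambda_l-\hl_j|\le C\vartheta\hl_j$. Lemma \ref{lem_weyl} bounds their number by $C(\vartheta+\tau^\zeta)D$, and $\tau^\zeta\le\rho^\zeta\le\epsilon$. Since each summand of $E_j$ is at most $C\log n$, we obtain
\[
 E_j\le\int_0^{C\log n}C\max(e^{-t},\epsilon)D\,dt\le CD .
\]
As $J+\log n\le CD$, the claim follows. In view of \eqref{eq_mhat}, the conclusions of Theorem \ref{thm_oracle} and Corollary \ref{cor_rates} hold for all $m\ge C_1D$, with a constant $C_1\ge1$.

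For (i), take $\tau=\rho$. Let $g$ be the Fourier truncation of the extension of $f_0$ at $|\omega|=\rho^{-1/(2s)}$. This choice gives $\epsilon_n^2\le C\rho^{\nu/s}\le Cn^{-2\nu/(2\nu+d)}$. For (ii), choose $\tau$ such that $D=m/C_1$. Then $\tau\le\rho$ since $m\ge Cm_n$, and the right-hand side of \eqref{eq_KL} is at most $Cn^2m^{1-4s/d}=Cn^2m^{-1-4\nu/d}$.

\emph{Lower bounds.} Let $\dim S\le m$. The covariance operator of $\Pi_S$ differs from $L_k$ by an operator of rank at most $m$, so it has $m$ eigenvalues of size at least $\lambda_{2m}$. Under $\Pi_S$, the variable $\|f-f_0\|_{L^2}^2$ therefore stochastically dominates $\lambda_{2m}\chi_m^2$. For all data, this gives
\[
 \Pi_S\big(\|f-f_0\|_{L^2}\ge cm^{-\nu/d}\big)\ge1/2 .
\]
Since $m_n^{-\nu/d}=n^{-\nu/(2\nu+d)}$, part (i) follows.

For (ii), the matrix $V$ differs from $nPKP$ by a matrix of rank at most $m$. By interlacing, its $m$-th eigenvalue is at least $n\hl_{3m}$. On $\Omega$, \eqref{eq_compare} gives $\hl_{3m}\ge c\lambda_{3m}-\lambda_*\ge cm^{-2s/d}$, because $m\le n/\log^4n$. The second term in Lemma \ref{lem_KL} is non-negative, and $nm^{-2s/d}$ is bounded. Hence
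\[
 2\KL(\Pi_S\,\|\,\Pi)\ge m\,\psi\big(cnm^{-2s/d}\big)\ge c\,n^2m^{-1-4\nu/d}.\qedhere
\]
\end{proof}

\end{document}
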